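# A maximum-principle proof of the Lei–Xu convergence theorem for mean curvature flow in spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei and Xu proved that a closed submanifold of dimension $n\ge 6$ in a sphere, satisfying a sharp nonlinear pinching condition, flows by mean curvature to a round point or a totally geodesic sphere. We give a short proof, which also covers $n=5$. The roundness estimate and the gradient estimate both follow from one application of the scalar weak maximum principle. No integral estimates, blow-up analysis or numerical computations are needed.

## 1. Introduction

Let $M^n$ be closed and connected. For an immersion of $M$ into the sphere $\mathbb S^{n+q}(1/\sqrt c)$, let $h$ be the second fundamental form, $H=\operatorname{tr}h$ the mean curvature vector, and $\mathring h=h-\frac1n gH$. Define

$$\alpha(x)=nc+\frac{n}{2(n-1)}x-\frac{n-2}{2(n-1)}\sqrt{x^2+4(n-1)cx},$$

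$$x_0=\frac{2n+2}{n-4}\sqrt{n-1}\Big(\sqrt{n-1}-\frac{n-4}{2n+2}\Big)^2c .$$

Let $\beta$ be the second-order Taylor polynomial of $\alpha$ at $x_0$, and let $\gamma=\min\{\alpha,\beta\}$.

**Theorem.** *Let $n\ge5$ and $q\geq 1$, and let $F_0:M^n\to\mathbb S^{n+q}(1/\sqrt c)$ be a smooth immersion with*
$$|h|^2<\gamma(|H|^2).$$
*Then the mean curvature flow $\partial_tF=H$ starting from $F_0$ has a unique smooth solution on a maximal interval $[0,T)$, and one of the following holds.*

1. *$T<\infty$ and $F_t$ converges to a round point $o$. That is, $(F_t-o)/\sqrt{2n(T-t)}$ converges in $C^\infty$ to a diffeomorphism onto the unit sphere of an $(n+1)$-dimensional subspace of the tangent space at $o$.*
2. *$T=\infty$ and $F_t$ converges in $C^\infty$ to a diffeomorphism onto a totally geodesic $n$-sphere.*

*In particular, $M$ is diffeomorphic to $\mathbb S^n$.*

### Previous results

Convergence under the linear pinching bound $\frac1{n-1}|H|^2+2c$ is due to Huisken [H2] for hypersurfaces with $n\ge3$. Baker [B] proved it in all codimensions for $n\ge4$, following the Euclidean theorem of Andrews and Baker [AB].

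For $n\ge6$, the theorem above is the main theorem of Lei and Xu [LX]. Theirs is the only proof of it that I know. They preserve the pinching using an auxiliary ODE solution, the Li–Li matrix inequality, and inequalities checked numerically for $6\le n\le39$. They then follow Huisken's scheme [H1]: an integrated Simons identity, $L^p$ estimates, a Sobolev inequality, Stampacchia iteration, and a separate gradient estimate. Pu [P] used the same scheme for other pinching functions, lying strictly below $\alpha$, in dimensions $n\ge4$.

For the linear condition, Baker and Nguyen [BN] replaced the iteration by a pointwise gradient estimate, a blow-up argument, the strong maximum principle, and the classification of hypersurfaces with parallel second fundamental form. Vogiatzi [V] used a blow-up approach to study singularities under a different quartic condition for $n\ge8$.

### What is new

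Normalize $c=1$ and put $W=\gamma(|H|^2)-|h|^2$. The main new step is that, for small $\delta,\sigma>0$, the weak maximum principle directly gives

$$|\mathring h|^2+\delta\,\frac{|\nabla h|^2}{W}\le Ce^{-2\sigma t}\,W^{1-\sigma}.$$

The evolution of $|\nabla h|^2/W$ contains a negative square involving $\nabla^2h$. Such quotients come from the gradient estimate of Huisken and Sinestrari [HS], also used in [BN], where the square is discarded. We keep it. By the Ricci identity, it supplies the damping of $|\mathring h|^2$ that Huisken's scheme obtains by integrating Simons' identity.

This step (Section 5) replaces both the iteration and the gradient estimate of [LX]. Unlike the blow-up approach, it uses no compactness or classification theorem, and it gives a power rate.

The preservation argument is also shorter. Comparing $|\mathring h|^2$ with $W$ removes the auxiliary ODE solution. The inequalities for $\gamma$ are proved by hand for all $n\ge5$ at once, in a form that makes the Li–Li inequality unnecessary. As far as I know, the case $n=5$ is new.

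## 2. Notation and standard facts

By scaling we take $c=1$, and we regard the sphere as a subset of $\mathbb R^{n+q+1}$. Write

$$\Box=\partial_t-\Delta,\qquad x=|H|^2,\qquad S=|h|^2,\qquad \rho=|\mathring h|^2=S-\frac xn,\qquad \Phi_{ij}=\langle h_{ij},H\rangle .$$

The letters $C$ and $\varepsilon$ denote positive constants that depend only on $F_0$ and may change from line to line.

We use the following general facts about the flow. None involves pinching; see [AB], [B], and [BN, §§2–3].

**(F1)** There is a unique maximal solution. If $T<\infty$, then $|h|$ is unbounded.

**(F2)** We have $\partial_tg=-2\Phi$ and

$$\begin{aligned}
\Box x&=-2|\nabla H|^2+2|\Phi|^2+2nx,\\
\Box\rho&=-2|\nabla\mathring h|^2+2R_1-\tfrac2n|\Phi|^2-2n\rho,\\
\Box|\nabla h|^2&\le-2|\nabla^2h|^2+C(1+S)|\nabla h|^2 .
\end{aligned}$$

Here $R_1=\sum_{a,b}\big(\langle h^a,h^b\rangle^2+|[h^a,h^b]|^2\big)$, where the matrices $h^a$ are the components of $h$ in an orthonormal normal frame $\nu_a$.

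**(F3)** The Codazzi equation gives $|\nabla h|^2\ge\frac3{n+2}|\nabla H|^2$. Since $|\nabla\mathring h|^2=|\nabla h|^2-\frac1n|\nabla H|^2$, for $n\ge4$ we get

$$|\nabla\mathring h|^2\ge\Big(\frac3{n+2}-\frac1n\Big)|\nabla H|^2,\qquad 2|\nabla\mathring h|^2\ge|\nabla h|^2 .$$

**(F4)** If $\Lambda\ge1$ and $|h|\le\Lambda$ on $M\times[t-\Lambda^{-2},t]$, then $|\nabla^kh|\le C_k\Lambda^{k+1}$ at time $t$.

The weak maximum principle says that $f\le0$ is preserved if $f$ is $C^2$ and $\Box f\le Vf$, where $V$ is bounded on compact time intervals. Continuity of $V$ is not needed.

We also use B.-Y. Chen's bound [C] for the sectional curvatures $K$ of $M$:

$$2K\ge 2+\frac{x}{n-1}-S.\tag{1}$$

To see it, apply Cauchy–Schwarz to the $n-1$ summands in $H=(h_{11}+h_{22})+h_{33}+\dots+h_{nn}$. With the Gauss equation, this gives
$$\frac x{n-1}\le S+2\langle h_{11},h_{22}\rangle-2|h_{12}|^2=S+2(K_{12}-1).$$

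## 3. The pinching function

The reaction terms involve two functions, which also appear in [LX]:

$$A=2(n\gamma-x)-(\gamma-x\gamma')(\gamma+n),\qquad B=2\gamma+x\gamma'-\frac{4x}n .$$

**Lemma 1.** *For $n\ge5$, the function $\gamma$ is $C^2$ and convex on $[0,\infty)$, and*

- *(a) $0\le\gamma'\le\frac1{n-1}$ and $\gamma'+2x\gamma''\le\frac3{n+2}$;*
- *(b) $2\le\gamma-\frac x{n-1}\le\frac n2$;*
- *(c) $A-Bp+p^2\ge0$ for all $p\ge0$.*

*Proof.* Put $m=n-1\ge4$ and $\kappa=\frac{m-3}{2m+4}<\frac12$. Substitute $x=m(1-s)^2/s$ with $0<s<1$. Then $\sqrt{x^2+4mx}=m(1-s^2)/s$ and, with primes still denoting $d/dx$,

$$\alpha=\frac1s+ms,\qquad \alpha'=\frac{1-ms^2}{m(1-s^2)},\qquad \alpha''=\frac{2(m-1)s^3}{m^2(1-s^2)^3},\qquad \alpha-x\alpha'=\frac{2(1+ms)}{1+s}.$$

Thus $\alpha''$ is positive and decreasing in $x$. Hence $\gamma=\beta$ on $[0,x_0]$ and $\gamma=\alpha$ on $[x_0,\infty)$, so $\gamma$ is $C^2$ and convex. The range $x\ge x_0$ corresponds to $\sqrt m\,s\le\kappa$. In this range $s\le\frac14$ and

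$$\frac{1-\kappa^2}m\le\alpha'\le\frac1m,\qquad x\alpha''=\frac{2(m-1)s^2}{m(1-s)(1+s)^3}\le2s^2\le\frac{2\kappa^2}m .$$

(a) On $[0,x_0]$ we have $x\beta''\le x_0\alpha''(x_0)$ and $\alpha'(x_0)-x_0\alpha''(x_0)\le\beta'\le\alpha'(x_0)$. So for all $x\geq0$ we have $0\le\gamma'\le\frac1m$ and

$$\gamma'+2x\gamma''\le\frac{1+4\kappa^2}m\le\frac{1+2\kappa}m<\frac2{m+2}<\frac3{n+2}.$$

(b) The function $\gamma-x/m$ is nonincreasing, and it equals $2+(m-1)s$ for $x\ge x_0$. It therefore lies between $2$ and $\gamma(0)$. Evaluating at $x=x_0$ and using $3\sqrt m\le m+2$, we get

$$\gamma(0)=\alpha-x\alpha'+\tfrac12x^2\alpha''\le2+2ms+xs^2\le 2+3\sqrt m\,\kappa\le2+(m+2)\kappa=\frac n2 .$$

(c) First let $x\ge x_0$. Since $n\alpha-x=(1+ms)^2/s$ and $\alpha+n=(1+s)(1+ms)/s$, we have $A=0$. Also

$$\begin{aligned}
ns(1+s)B&=3-m+(5m+1)s+ms^2\big(m+5+(3m-1)s\big)\\
&\le3-m+(m+7)\kappa+(2m+4)\kappa^2=0 .
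\end{aligned}$$

Here we used $5\sqrt m+1/\sqrt m\le m+\frac{25}4+\frac12$, then $s\le\frac14$, and finally $(2m+4)\kappa=m-3$. Thus $B\le 0$, and (c) holds for $x\ge x_0$.

Now let $x<x_0$ and put $z=1-x/x_0$. Since $A$ is $C^1$ on $[0,\infty)$, we have $A(x_0)=A'(x_0)=0$. On $[0,x_0]$ the function $A''=3\beta''(n+x\beta')$ is nondecreasing. Hence so is

$$\frac{A(x)}{(x-x_0)^2}=\int_0^1(1-\tau)A''\big(x_0+\tau(x-x_0)\big)\,d\tau .$$

With (b), this gives
$$A\ge A(0)z^2=\gamma(0)\big(n-\gamma(0)\big)z^2\ge\gamma(0)^2z^2.$$
Since $B''=4\beta''>0$ and $B(x_0)\le0$, we also have $B\le B(0)z=2\gamma(0)z$. Therefore $A-Bp+p^2\ge(\gamma(0)z-p)^2\geq 0$. ∎

These are the only properties of $\gamma$ that we use.

## 4. Preservation of the pinching

Put $\phi=\gamma(x)-x/n$ and $W=\gamma(x)-S=\phi-\rho$. By Lemma 1(a) and (b),

$$\varepsilon(1+x)\le\phi\le C(1+x),\qquad \phi-x\phi'\ge2.\tag{2}$$

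Following [AB], choose the normal frame at each point so that $H=|H|\nu_1$. Where $H=0$, any frame will do. Let $P=\sum_{a>1}|h^a|^2$. Then $0\le P\le\rho$, and $\Phi$ and its trace-free part $\mathring\Phi$ satisfy

$$|\Phi|^2=x(S-P),\qquad|\mathring\Phi|^2=x(\rho-P).\tag{3}$$

Define

$$Q=4+2(S-n+2P)-\frac{2P}\phi\Big(P+\frac xn\Big).$$

**Lemma 2.** *Wherever $W\ge0$, we have $|Q|\le C(1+x)$ and*

$$\Box W\ge QW,\qquad \Box\rho\le(Q-4)\rho-|\nabla h|^2-\frac{2W}{n\phi}\,xP .$$

*Proof.* The bound on $Q$ follows from $P\le\rho\le\phi$ and (2).

For symmetric matrices $X=\operatorname{diag}(\lambda_i)$ and $Y$,

$$\langle X,Y\rangle^2+|[X,Y]|^2=\Big(\sum_i\lambda_iY_{ii}\Big)^2+\sum_{i\ne j}(\lambda_i-\lambda_j)^2Y_{ij}^2\le2|X|^2|Y|^2 .$$

Apply this to every pair $(\mathring h^a,\mathring h^b)$ with $(a,b)\ne(1,1)$. The corresponding terms of $R_1$ are unchanged when $h$ is replaced by $\mathring h$, so
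$$R_1\le(S-P)^2+2\rho^2-2(\rho-P)^2.$$
Substituting in (F2) and using (3), we get

$$\begin{aligned}
\Box\rho&\le-2|\nabla\mathring h|^2+2\rho(S-n+2P)-2P\Big(P+\frac xn\Big)\\
&=-2|\nabla\mathring h|^2+(Q-4)\rho-\frac{2W}\phi P\Big(P+\frac xn\Big).
\end{aligned}\tag{4}$$

With (F3), this proves the inequality for $\rho$.

Next, $|\nabla x|^2\le4x|\nabla H|^2$ and $\phi''\ge0$, so

$$\Box\phi\ge-2(\phi'+2x\phi'')|\nabla H|^2+2x\phi'(S+n-P).$$

The first term is at least $-2|\nabla\mathring h|^2$, by Lemma 1(a) and (F3). Substituting $S=\gamma-W$ in the second gives the identity

$$2x\phi'(S+n-P)=(Q-4)\phi+2(A-BP+P^2)+2(\phi-x\phi')W.$$

By Lemma 1(c) and (2), it follows that $\Box\phi\ge-2|\nabla\mathring h|^2+(Q-4)\phi+4W$. Subtracting (4) gives $\Box W\ge QW$. ∎

By hypothesis, $W>0$ initially. Suppose $W$ first vanishes somewhere at a time $t_1<T$. On $M\times[0,t_1]$ we have $Q\ge-N$ for some $N$, so $W\ge e^{-Nt}\min W(\cdot,0)>0$ there, a contradiction. Thus $W>0$ on $[0,T)$.

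Choose $C$ with $\rho\le CW$ initially. Since $\Box(\rho-CW)\le Q(\rho-CW)$, this inequality persists. Hence $W\le\phi=W+\rho\le CW$. By (2) and Lemma 2, on $M\times[0,T)$ we now have

$$\varepsilon(1+x)\le W\le C(1+x),\qquad 1+S+|Q|\le CW,\tag{5}$$

$$\Box\rho\le Q\rho-\varepsilon\big(\rho+xP+|\nabla h|^2\big).\tag{6}$$

Also, (1) and Lemma 1(b) give

$$2K\ge W-n.\tag{7}$$

## 5. The main estimate

**Proposition 3.** *There is $\sigma\in(0,1)$ such that, on $M\times[0,T)$,*

$$|\mathring h|\le Ce^{-\sigma t}(1+|H|)^{1-\sigma},\qquad|\nabla h|\le Ce^{-\sigma t}(1+|H|)^{2-\sigma}.$$

*Proof.* Set

$$v=\frac{|\nabla h|^2}W,\qquad E=\nabla^2h-\frac{\nabla W}W\otimes\nabla h,\qquad D=\rho+xP+|\nabla h|^2+\frac{|E|^2}W .$$

**Step 1: keep the square.** The quotient rule gives

$$\Box v=\frac{\Box|\nabla h|^2+2|\nabla^2h|^2}W-v\,\frac{\Box W}W-\frac{2|E|^2}W .$$

By (F2), $\Box W\ge QW$ and (5), it follows that

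$$\Box v\le Qv+C|\nabla h|^2-\frac{2|E|^2}W .$$

Add a small multiple of this to (6). For a fixed small $\delta>0$, the function $u=\rho+\delta v$ satisfies

$$\Box u\le Qu-\varepsilon D.\tag{8}$$

**Step 2: $Wu\le CD$.** At a given point, diagonalize $\Phi$ in an orthonormal frame, with $\mu_1$ its largest eigenvalue and $\mu_2$ its smallest. Then $|\mathring\Phi|\le\sqrt n\,(\mu_1-\mu_2)$.

Let $\mathcal R=\nabla^2_{1,2}-\nabla^2_{2,1}$. When $\mathcal R$ is applied to $\Phi=\langle h,H\rangle$, the products of first derivatives cancel. So the Ricci identity gives

$$|K_{12}|(\mu_1-\mu_2)=|(\mathcal R\Phi)_{12}|=\big|\langle(\mathcal Rh)_{12},H\rangle+\langle h_{12},\mathcal RH\rangle\big|\le C|h||\nabla^2h| .$$

We have $|h|\le C\sqrt W$ by (5), and $|\nabla W|\le C|h||\nabla h|$ because $\gamma'$ is bounded. With (7) and the definition of $E$, this yields

$$(W-n)|\mathring\Phi|\le C|h||\nabla^2h|\le C\sqrt W\,|E|+C|\nabla h|^2 .$$

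Multiply by $|\mathring\Phi|/W$. By (3) and (5), $|\mathring\Phi|/W\le C$ and $|\mathring\Phi|^2/W\le C\rho$. Hence

$$|\mathring\Phi|^2\le C\rho+C|\mathring\Phi|\frac{|E|}{\sqrt W}+C|\nabla h|^2\le\tfrac12|\mathring\Phi|^2+CD,$$

so $|\mathring\Phi|^2\le CD$. Using (3) and (5) again,

$$Wu\le C(1+x)\rho+\delta|\nabla h|^2=C\big(\rho+xP+|\mathring\Phi|^2\big)+\delta|\nabla h|^2\le CD .$$

**Step 3: comparison.** By (8) and Step 2, there is a constant $\varepsilon_0>0$ such that

$$\Box u\le(Q-\varepsilon_0W)u.$$

Let $w=e^{-2\sigma t}W^{1-\sigma}$. By (5), we can choose $\sigma\in(0,1)$ with $\sigma(Q+2)\le\varepsilon_0W$ everywhere. Since $W^{1-\sigma}$ is an increasing concave function of $W$,

$$\Box w\ge\big((1-\sigma)Q-2\sigma\big)w\ge(Q-\varepsilon_0W)w .$$

Choose $C$ with $u\le Cw$ initially. By the maximum principle, $u\le Cw$ for all $t<T$. In view of (5), this gives both estimates. ∎

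## 6. Proof of the theorem

The passage from such estimates to convergence follows Hamilton [Ha] and Huisken [H1]. We give the details, using two general facts.

**Interpolation.** For a tangent or normal-valued tensor $Z$ on $M$,
$$\|\nabla Z\|_\infty^2\le C(n)\|Z\|_\infty\|\nabla^2Z\|_\infty.$$
This is Landau's one-variable inequality, applied along geodesics in a parallel frame.

**Convergence of metrics** [Br, Appendix A]. If metrics $g_t$ on a closed manifold satisfy $\int^T\sup|\nabla^k\partial_tg|_{g_t}\,dt<\infty$ for all $k\ge0$, then they converge in $C^\infty$ to a metric. Suppose in addition that they are induced by uniformly bounded immersions into Euclidean space, whose second fundamental forms are bounded together with each covariant derivative. Then the Gauss–Weingarten equations bound these immersions in every $C^k$.

### The dichotomy

Let $L(t)=\max|H|$ and $\ell(t)=\min|H|$. We claim that there is $L_0$ such that

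$$L\ge L_0\quad\Longrightarrow\quad \ell\ge L/2\quad\text{and}\quad\operatorname{diam}(M,g_t)\le C/L.\tag{9}$$

By (5) and (7), there is a constant $a>0$ such that, for large $L$, we have $K\ge a^2L^2$ wherever $|H|\ge L/2$. Consider the intrinsic ball of radius $2\pi/(aL)$ about a maximum point of $|H|$. For large $L$, Proposition 3 gives $|H|\ge L-CL^{1-\sigma}\ge L/2$ on this ball. By the Bonnet–Myers argument, no minimizing geodesic from its centre is longer than $\pi/(aL)$. So the ball is all of $M$, which proves (9).

By (F2), $|\Phi|^2\ge x^2/n$ and Proposition 3,

$$\Box x\ge\frac2nx^2+2nx-Ce^{-2\sigma t}(1+x)^{2-\sigma}.\tag{10}$$

Enlarge $L_0$ so that the right side is at least $x^2/n$ whenever $x\ge L_0^2/8$. If $L(t_0)\ge L_0$ at some time $t_0$, then (9) and comparison with $y'=y^2/n$ show that $\ell$ is increasing on $[t_0,T)$ and that $T<\infty$.

### The case $T=\infty$

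Here $L<L_0$ at all times, so $|\mathring h|+|\nabla h|\le Ce^{-\sigma t}$. By (1), $2K\ge2-\rho\ge1$ for large $t$. The diameter is therefore bounded, and $L\le\ell+Ce^{-\sigma t}$.

By (10), $\Box x\ge2nx-C_0e^{-2\sigma t}$ for some $C_0>0$. The bounded function $f=x-C_0e^{-2\sigma t}$ thus satisfies $\Box f\ge2nf$. Its spatial minimum is never positive, since otherwise it would grow exponentially. Hence $\ell\le Ce^{-\sigma t}$, and so $|h|\le Ce^{-\sigma t}$.

By (F4) and interpolation, every $\nabla^kh$ decays exponentially. Since $\partial_tg=-2\Phi$, the metrics converge smoothly and $F_t$ is bounded in every $C^k$. Since $\partial_tF=H$, the maps $F_t$ converge uniformly, hence in $C^\infty$. The limit is a totally geodesic immersion. It covers a great $n$-sphere, which is simply connected, so it is a diffeomorphism onto that sphere.

### The case $T<\infty$

By (F1) and (5), $L$ is unbounded. So for $t$ near $T$, the function $\ell$ increases to infinity and $L\le2\ell$. In particular, $|h|\le CL(t)$ on $M\times[0,t]$, and (F4) gives $|\nabla^kh|\le C_kL^{k+1}$. Starting from Proposition 3, interpolation improves this to

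$$|\nabla^kh|\le C_kL^{k+1-\sigma_k},\qquad\sigma_k=2^{1-k}\sigma,\quad k\ge1.\tag{11}$$

Put $\theta=\sigma/2$ and $r=\sqrt{2n(T-t)}$, so that $dt=-r\,dr/n$. By (F2), (3), (11) and Proposition 3,

$$\partial_tx=2\langle H,\Delta H\rangle+\frac2nx^2+2x(\rho-P+n)=\frac2nx^2\big(1+O(L^{-\theta})\big).$$

Integrating $\partial_t(1/x)$ from $t$ to $T$ shows that $r|H|\to n$ uniformly. Inserting this in the error term and integrating again gives $x=n^2r^{-2}(1+O(r^\theta))$. Together with (11) and Proposition 3, this yields exponents $\theta_k>0$ such that

$$r^k\big|\nabla^k(\Phi-nr^{-2}g)\big|\le C_kr^{\theta_k-2},\qquad k\ge0.\tag{12}$$

Each right side is integrable in $t$ up to $T$.

Since $|\partial_tF|\le C/r$ and the diameter is at most $Cr$, the maps $F_t$ converge to a point $o$, with $|F-o|\le Cr$. Let $\tilde F=(F-o)/r$. Its induced metric $\tilde g=r^{-2}g$ satisfies

$$\partial_t\tilde g=-2r^{-2}(\Phi-nr^{-2}g).$$

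Thus $|\nabla^k\partial_t\tilde g|_{\tilde g}$ is twice the left side of (12), and $\tilde g$ converges smoothly to a metric. The Euclidean second fundamental form of $F$ is $h-gF$, and $r^{k+1}|\nabla^kh|\le C_k$. So $\tilde F$ is bounded in every $C^k$.

The Weingarten equation $dH(e_i)=\nabla_iH-\sum_j\Phi_{ij}\,dF(e_j)$ gives

$$|\partial_t\,d\tilde F|_{\tilde g}=|dH+nr^{-2}dF|_g\le|\nabla H|+|\Phi-nr^{-2}g|.$$

The right side is integrable in $t$, by (11) and (12). Hence $d\tilde F$ converges uniformly, and so in $C^\infty$. In particular, $\Delta_{\tilde g}\tilde F=rH-nrF$ converges uniformly to a vector field $H_\infty$ of length $n$. Then $rH\to H_\infty$ as well, and

$$\tilde F=-\frac1r\int_t^TH\,dt'\longrightarrow-\frac1nH_\infty .$$

Therefore $\tilde F$ converges in $C^\infty$ to an immersion $\tilde F_\infty$ with $|\tilde F_\infty|=1$ and Euclidean mean curvature vector $-n\tilde F_\infty$. It is totally umbilic because $r|\mathring h|\to0$. It takes values in $o^\perp=T_o\mathbb S^{n+q}$ because $\langle F-o,o\rangle=-\frac12|F-o|^2=O(r^2)$.

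So $\tilde F_\infty$ is a totally geodesic immersion into the unit sphere of $o^\perp$. As before, it is a diffeomorphism onto a great $n$-sphere. This proves the theorem. ∎

**Remark.** Sections 4–6 apply to any $n\ge4$ and any function with the properties listed in Lemma 1. The function $\frac x{n-1}+2$ has them, since for it $A=2(n-2)\ge4$ and $B\le4$. The same argument therefore proves Baker's theorem for $n\ge4$ under strict pinching.
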